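\documentclass[10pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{Robust Indexing for Induced-Universal Graphs: Explicit and Asymptotically Optimal Adjacency Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The smallest graph that contains every $n$-vertex graph as an induced subgraph is known to have $(1+o(1))2^{(n-1)/2}$ vertices. The proof of this fact is probabilistic, and explicit constructions have stayed a constant factor above the bound. We give an explicit construction that attains it, with deterministic polynomial time algorithms for embedding a graph and for testing adjacency. For all large $n$, this yields an efficient adjacency labeling scheme with $\lceil n/2\rceil$ bits per label, which is exactly optimal. We also lower the relative error in the existential bound to $O(\log^2 n/n)$. Both results adapt \emph{robust indexing}, a technique from coding for DNA storage: a vertex is identified by part of its own adjacency data, so that no bits are spent on numbering it.
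\end{abstract}

\section{Introduction}\label{sec:intro}
An adjacency labeling scheme stores a graph in a distributed manner. Every vertex receives a label, and the labels of two vertices suffice to tell whether they are adjacent. A scheme with $N$ possible labels is the same thing as an \emph{induced-universal graph} on $N$ vertices, that is, a host graph that contains every graph of interest as an induced subgraph~\cite{KNR}. This paper treats the basic case, the family of all graphs on $n$ vertices. Let $f(n)$ be the least possible value of $N$ for this family.

Moon~\cite{Moon} proved that $2^{(n-1)/2}\le f(n)\le O(n2^{n/2})$, and Vizing~\cite{Vizing} asked to close the gap. Bollob\'as and Thomason~\cite{BT} showed that a random graph on $n^22^{n/2}$ vertices is a valid host. Fifty years after Moon, Alstrup, Kaplan, Thorup and Zwick~\cite{AKTZ} constructed an explicit scheme with labels of $\lceil n/2\rceil+4$ bits, so that $N=16\cdot2^{\lceil n/2\rceil}$. Alon~\cite{Alon} then proved that $f(n)=(1+o(1))2^{(n-1)/2}$, with relative error $O(\log^{3/2}n/\sqrt n)$. The main part of his host is a random graph of exponential size, and the proof provides neither a short description of it nor an efficient way to embed a graph in it. To our knowledge, the scheme of~\cite{AKTZ} has remained the best explicit one.

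The gap cannot be closed by refining that scheme. It is \emph{index-based}: each label determines a number in $\{1,\ldots,n\}$, and the vertices of a graph receive different numbers. An index-based scheme has at most $n!(N/n)^n$ valid tuples of labels, and these must describe $2^{\binom n2}$ graphs. Hence $N\ge(e-o(1))2^{(n-1)/2}$. The same factor of $e$ per string is lost by index-based codes for unordered sets of strings, where Sima, Raviv and Bruck~\cite{SRB} avoided it by \emph{robust indexing}. They use long indices that are made of data, and require only that the indices jointly form a structure that the decoder can use. We carry this idea over to graphs and obtain an explicit construction that meets Moon's lower bound asymptotically.

\begin{theorem}\label{thm:explicit}
There is a labeling scheme for $n$-vertex graphs, whose encoder and decoder are deterministic and run in $\poly(n)$ time, with
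\[
N=\bigl(1+O((\log\log n)^{-1/50})\bigr)\,2^{(n-1)/2}
\]
labels. In particular, for all sufficiently large $n$ its labels fit in $\lceil n/2\rceil$ bits, which is the minimum possible length.
\end{theorem}

In our scheme, the index of a vertex consists of its adjacencies to a small set of \emph{anchor} vertices, partly masked. In~\cite{SRB} the indices form an error correcting code. Here, the indices in each class of vertices form a \emph{basis} of a vector space, which lets any other vertex store its adjacencies to the class with no redundancy and without ordering it. The scheme of~\cite{AKTZ} also extracts information from indices, by sorting the vertices according to their adjacencies to about $\log n$ others, and it also spreads bits to equalize the label lengths. It differs from ours in that its indices are the numbers $1,\ldots,n$.

Indices made of data also limit the symmetries of a graph. This gives our second result, which improves the error term of~\cite{Alon} almost quadratically.

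\begin{theorem}\label{thm:exist}
We have $f(n)\le\bigl(1+O(\log^2n/n)\bigr)\,2^{(n-1)/2}$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:exist} is not constructive. The error term in Theorem~\ref{thm:explicit} is weaker because, as in code concatenation~\cite{Forney}, the construction contains a very small inner host that is found by exhaustive search. Our constants are large, and our decoder takes polynomial time, whereas that of~\cite{AKTZ} can be implemented in constant time.
\end{remark}

Induced-universal graphs have also been studied for trees~\cite{ADK}, bounded degree graphs~\cite{AN}, minor-closed classes~\cite{Minor}, and hereditary classes~\cite{BEGS}. For uniform hypergraphs, Alon and Sherman~\cite{AS} gave an asymptotically optimal probabilistic bound and an explicit construction within a constant factor of it.

Section~\ref{sec:prelim} collects definitions and tools. The labeling scheme is described in Section~\ref{sec:scheme}, and the algorithm that computes its indices in Section~\ref{sec:index}. Section~\ref{sec:random} proves Theorem~\ref{thm:exist}.

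\section{Preliminaries}\label{sec:prelim}
Logarithms are in base $2$, all implied constants are absolute, and $n$ is assumed to be sufficiently large. Let $G$ be a graph on $V=[n]=\{1,\ldots,n\}$. We write $a(u,v)=1$ if $u$ and $v$ are adjacent, and $a(u,v)=0$ otherwise. For a list $A$ of vertices, $a(v,A)$ denotes the vector $(a(v,w))_{w\in A}$. Throughout the paper,
\[
s=\lceil8\log n\rceil,\qquad L=\lfloor(n-1)/2\rfloor-2\lceil\log n\rceil .
\]
Note that $n2^L\le2^{(n-1)/2}/n$ and $L\ge(n-1)/2-2\log n-3$.

A \emph{labeling scheme of size $N$} consists of a set of $N$ labels, an encoder, and a decoder. The encoder assigns distinct labels to the vertices of $G$. The decoder is a symmetric function which, given $n$ and the labels of $u\ne v$, returns $a(u,v)$. The host graph has the labels as its vertices and the decoder as its adjacency relation. Since the $n$ labels determine $G$, every scheme for all $n$-vertex graphs with $n\ge2$ satisfies
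\begin{equation}\label{eq:count}
2^{\binom n2}\le N(N-1)\cdots(N-n+1)<N^n .
\end{equation}
Thus $N>2^{(n-1)/2}$, and binary labels need at least $\lceil n/2\rceil$ bits. Each label set below is a disjoint union of $O(n)$ product sets, so labels can be converted to and from integers in $[N]$ in polynomial time.

Let $W$ be a set of $m$ vertices, and suppose that vectors $g(v)\in\F_2^m$, $v\in W$, form a basis. For every $u\notin W$ there is a unique vector $\beta_W(u)\in\F_2^m$ such that
\begin{equation}\label{eq:block}
\langle\beta_W(u),g(v)\rangle=a(u,v)\qquad\text{for all }v\in W .
\end{equation}
We call it the \emph{block} of $u$ for $W$. Linear systems are used in this way in retrieval data structures~\cite{DP}.

\begin{example}
Let the vectors of three vertices be $110$, $011$ and $111$, and let $u$ be adjacent only to the first one. The block of $u$ is $011$. It takes three bits, and each adjacency is recovered from the block and the vector of the vertex in question, without knowledge of the other two vectors.
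\end{example}

The next lemma decides which endpoint of a pair stores its adjacency bit. It is a case of Hakimi's orientation theorem~\cite{Hakimi}.

\begin{lemma}\label{lem:orient}
Let $\Gamma$ be a graph with $p$ vertices and minimum degree at least $5p/6$. Let $b_v$ be integers with $p/4\le b_v\le7p/12$ and $\sum_vb_v\ge|E(\Gamma)|$. Then an orientation of $\Gamma$ in which each $v$ has out-degree at most $b_v$ can be computed in $\poly(p)$ time.
\end{lemma}
\begin{proof}
Such an orientation is a matching of every edge to one of $b_v$ copies of an endpoint $v$. By Hall's theorem, it suffices to show that each vertex set $Y$ spans at most $\sum_{v\in Y}b_v$ edges. If $|Y|\le p/2$, then $Y$ spans at most $|Y|^2/2\le|Y|p/4$ edges. Otherwise its complement $Z$ has fewer than $p/2$ vertices, and the number of edges meeting $Z$ is at least
\[
|Z|\cdot5p/6-|Z|^2/2\ge|Z|\cdot7p/12\ge\sum_{v\in Z}b_v .
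\]
Subtracting this from $|E(\Gamma)|\le\sum_vb_v$ gives the required bound.
\end{proof}

Adjacency data cannot serve as an index if many vertices have similar neighborhoods, so such graphs are treated separately. Define $r_u\in\{0,\pm1\}^V$ by $r_u(u)=0$ and $r_u(w)=(-1)^{a(u,w)}$ for $w\ne u$. For an integer $2\le q\le n^{1/10}$, a pair of distinct vertices $u,v$ is \emph{$q$-correlated} if $|\langle r_u,r_v\rangle|>n/q$. Let $h=210q^2\lceil\log n\rceil$. We call $G$
\begin{itemize}
\item \emph{$q$-compressible} if it has $8h$ disjoint $q$-correlated pairs, and
\item \emph{$q$-generic} if some set $B$ of fewer than $16h$ vertices meets every $q$-correlated pair.
\end{itemize}
A maximal family of disjoint $q$-correlated pairs, found greedily, certifies one of these two properties. The following lemma, proved in Appendix~\ref{app:compress}, shows that compressible graphs need very few labels.

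\begin{lemma}\label{lem:compress}
The $q$-compressible graphs have a labeling scheme of size at most $2^{(n-1)/2}/n$. Its decoder runs in $\poly(n)$ time, and so does its encoder when given the $8h$ pairs.
\end{lemma}

In a generic graph, the vertices outside $B$ are identified by their adjacencies to $O(\log n)$ vertices, as is the case in random graphs~\cite{BES}.

\begin{lemma}\label{lem:names}
Let $B$ meet every $q$-correlated pair, and let $P\subseteq V$ satisfy $|V\setminus P|\le n/20$. In $\poly(n)$ time one can find a list $A$ of $s$ distinct vertices of $P$ such that the vectors $a(v,A)$, $v\in V\setminus B$, are distinct.
\end{lemma}
\begin{proof}
Say that $w$ separates $u$ and $v$ if $a(u,w)\ne a(v,w)$. If distinct $u,v\notin B$ are separated by $d$ other vertices, then $n-2-2d=\langle r_u,r_v\rangle\le n/2$. Hence they are separated by at least $n/4-1-n/20\ge n/6$ vertices of $P$. By averaging, some vertex of $P$ separates at least one sixth of the pairs that are not yet separated. Add such vertices to $A$ one at a time. Since $(5/6)^sn^2<1$, no pair is left after at most $s$ steps. Pad $A$ to length $s$ if needed.
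\end{proof}

\section{Robust indexing for adjacency labels}\label{sec:scheme}
Here we reduce the labeling of $n$-vertex graphs to the labeling of graphs with about $n^{1/10}$ vertices, at almost no loss. Theorem~\ref{thm:explicit} follows by repeating the reduction.

Let $q=\lfloor n^{1/10}\rfloor$, and let $\kappa$ be the integer for which $\mu=n/2^{27+\kappa}$ lies in $[q,2q)$. Let $m$ be the largest integer with $m\le\mu-3q^{3/4}$ and $m\equiv n\pmod2$. Define
\begin{equation}\label{eq:param}
K=2^{27+\kappa}-1,\qquad t=n-Km,\qquad m'=m+\lceil\log n\rceil,\qquad R=\lceil n/q^{6/5}\rceil .
\end{equation}
Then $n^{1/10}/2\le m\le2n^{1/10}$ and $K=\Theta(n/q)$. Since $K$ is odd, $t$ is even, and $t=(K+1)(\mu-m)+m=\Theta(n/q^{1/4})$.

\begin{lemma}\label{lem:reduce}
A labeling scheme of size $N'$ for $m$-vertex graphs yields a labeling scheme of size $N$ for $n$-vertex graphs, where
\[
\frac{N}{2^{(n-1)/2}}\le\bigl(1+O(n^{-1/50})\bigr)\frac{N'}{2^{(m-1)/2}} .
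\]
The new encoder uses $\poly(n)$ time and at most $n/m$ calls to the given encoder. The new decoder uses $\poly(n)$ time and at most one call to the given decoder.
\end{lemma}

We divide the vertices of a generic graph into $K$ \emph{classes} of $m$ \emph{ordinary} vertices, and $t$ \emph{special} vertices, which include the anchors. The special vertices are numbered explicitly, and the ordinary ones are indexed by their data. Two difficulties arise.

(a) The data are arbitrary, so the indices need not split the vertices evenly or contain bases. We therefore mask them with polynomials. A mask is needed only to decode a pair that contains an anchor, so it is stored in the labels of the anchors and nowhere else.

(b) If every index records the adjacency to the same anchor, then that anchor has almost nothing left to store. This wastes about $n/2$ bits, which is half a bit per vertex. We therefore divide the vertices into two \emph{sides} that use different anchors. But the side of a vertex must itself be read from data, and a rule that inspects anchors one by one has a first anchor that is always inspected. We use instead a partition into subcubes that does not come from a decision tree. It is obtained by iterating a partition of Savick\'y~\cite{Sav}, as was done in~\cite{KRS}. Appendix~\ref{app:cube} gives the proof.

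\begin{lemma}\label{lem:cube}
The cube $\{0,1\}^{64}$ has a partition into $2^{27}$ subcubes, each fixing $27$ coordinates, such that every coordinate is fixed in exactly a $27/64$ fraction of the subcubes.
\end{lemma}

We call these subcubes \emph{types}, and assign half of them to side $0$ and the other half to side $1$.

\subsection{The indices}
Identify $\{0,1\}^s$ with $\F_{2^s}$ by a fixed $\F_2$-linear bijection, and let $[x]_i$ denote the first $i$ bits of $x$. The indices are defined by polynomials $p_0,p_1,\ldots,p_m$ over $\F_{2^s}$ of degree less than $m'$, and by disjoint lists of anchors. These are a list $A^\tau$ of $64$ \emph{type anchors} and, for each side $\sigma$, lists $A^z_\sigma$, $A^y_\sigma$ and $A^g_\sigma$ of lengths $s$, $\kappa$ and $m$. In total there are $O(q)$ anchors.

The type $\tau(v)$ of a vertex $v$ is the subcube that contains $a(v,A^\tau)$. If this type is on side $\sigma$, then the \emph{name}, \emph{bucket} and \emph{header} of $v$ are, respectively,
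\begin{align}
z(v)&=a(v,A^z_\sigma),\nonumber\\
y(v)&=a(v,A^y_\sigma)\oplus[p_0(z(v))]_\kappa,\label{eq:index}\\
g(v)&=a(v,A^g_\sigma)\oplus\bigl([p_1(z(v))]_1,\ldots,[p_m(z(v))]_1\bigr).\nonumber
\end{align}
The \emph{index} of $v$ is $(\tau(v),z(v),y(v),g(v))$, and its \emph{cell} is $(\tau(v),y(v))$. There are $K+1$ cells.

The \emph{seed} of an anchor in $A^y_\sigma$ is $p_0$, and the seed of the $j$-th anchor in $A^g_\sigma$ is $p_j$. All other vertices have an empty seed. A seed takes at most $m's=O(q\log n)$ bits. We say that the index of $v$ \emph{covers} the $27$ type anchors fixed by $\tau(v)$ and all anchors of side $\sigma$. By~\eqref{eq:index}, if $w$ is covered, then $a(v,w)$ can be computed from the index of $v$ and the seed of $w$. The index has $27+s+\kappa+m$ bits and covers exactly that many anchors, so none of its bits is wasted.

The following lemma is proved in Section~\ref{sec:index}.

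\begin{lemma}\label{lem:index}
Given a $q$-generic graph and its set $B$, one can compute in $\poly(n)$ time anchors and polynomials as above, and for every cell $c$ a set $W_c$ of $m$ vertices, with the following property. The vertices of $W_c$ are not anchors, they lie in cell $c$, and their headers form a basis of $\F_2^m$.
\end{lemma}

\subsection{The labeling scheme}
Discard the last cell, and identify the remaining ones with $\mathbb Z_K$. The sets $W_c$, $c\in\mathbb Z_K$, are the classes, and the other $t$ vertices are special. We number the special vertices from $1$ to $t$ so that each position in each anchor list has a fixed number, and refer to them by these numbers. Split the special vertices other than the type anchors, in a fixed way, into sets $S_0$ and $S_1$ of size $t/2-32$, where $S_\sigma$ contains the anchors of side $\sigma$.

For a class $c=(\tau,y)$ on side $\sigma$, we define the set $H_c$ of special vertices whose adjacencies are stored by the class. It consists of:
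\begin{itemize}
\item the $27$ type anchors fixed by $\tau$;
\item five of the other $37$ type anchors, namely those in positions $5y,\ldots,5y+4$ modulo $37$ among them, where $y$ is read as an integer;
\item all of $S_\sigma$;
\item if $c$ is one of the first $R$ classes, one more vertex, taken from the non-anchors in $S_{1-\sigma}$ by a fixed rule that uses no vertex twice.
\end{itemize}
The last item is possible since $R=o(K)$ and $R=o(t)$. Thus $|H_c|=t/2+1$ for $R$ classes, and $|H_c|=t/2$ for the rest. For a special vertex $w$, let $k_w$ be the number of classes $c$ with $w\notin H_c$. We claim that
\begin{equation}\label{eq:load}
k_w=K/2+O(1)\qquad\text{and}\qquad\sum_wk_w=Kt/2-R .
\end{equation}
The sum follows from the sizes of the sets $H_c$. The estimate for $w\in S_0\cup S_1$ holds because each side has half of the cells. A type anchor is selected by the first item in $\frac{27}{64}(K+1)$ cells. For each of the $37\cdot2^{21}$ types that leave it free, it is selected by the second item in $5\cdot2^\kappa/37\pm1$ cells. The total is $(K+1)/2+O(1)$, which proves~\eqref{eq:load}.

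A special vertex $w$ has $L$ bits of storage. After storing its seed and $k_w$ blocks, it has
\[
b_w=L-(\text{seed length of }w)-mk_w=t/2+O(q\log n)
\]
bits left, where we used~\eqref{eq:load} and $Km=n-t$. Hence $t/4\le b_w\le7t/12$. Moreover,
\[
\sum_wb_w\ge t\Bigl(\frac{t-1}{2}-2\log n-3\Bigr)+mR-O(q^2\log n)\ge\binom t2 ,
\]
since $mR=\Omega(n/q^{1/5})$ while $t\log n=O(n\log n/q^{1/4})$. By Lemma~\ref{lem:orient}, the complete graph on the special vertices has an orientation with out-degrees at most $b_w$. This orientation and the sets $H_c$ depend only on $n$, so the decoder can compute them.

\textbf{Encoding:}
\begin{itemize}
\item[\textbf{(1)}] Find a maximal family of disjoint $q$-correlated pairs. If it has at least $8h$ pairs, label $G$ by Lemma~\ref{lem:compress}, using a separate set of labels, and stop. Otherwise let $B$ be the set of vertices in these pairs.
\item[\textbf{(2)}] Apply Lemma~\ref{lem:index} and number the special vertices. For every class $c$, apply the given encoder to the subgraph induced by $W_c$. Denote the resulting inner labels by $\lambda(v)\in[N']$.
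\item[\textbf{(3)}] The label of $v\in W_c$ consists of $c$, $z(v)$, $g(v)$ and $\lambda(v)$, the blocks of $v$ for the classes $c+1,\ldots,c+(K-1)/2$, and the bits $a(v,w)$ for all $w\in H_c$ that its index does not cover.
\item[\textbf{(4)}] The label of a special vertex $w$ consists of its number and $L$ further bits. These hold its seed, its blocks for the $k_w$ classes $c$ with $w\notin H_c$, and the bits $a(w,w')$ for all out-neighbors $w'$ of $w$ in the orientation, padded with zeros.
\end{itemize}
The labels are distinct, because special vertices have distinct numbers and vertices of the same class have distinct headers.

\textbf{Decoding:}
\begin{itemize}
\item[\textbf{(1)}] If both labels come from Lemma~\ref{lem:compress}, use the decoder of that lemma.
\item[\textbf{(2)}] If the vertices are ordinary and in the same class, apply the given decoder to their inner labels.
\item[\textbf{(3)}] If they are ordinary and in different classes, then, as $K$ is odd, exactly one of them stores a block for the class of the other. Apply~\eqref{eq:block} to that block and the header of the other vertex.
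\item[\textbf{(4)}] Let $v\in W_c$ be ordinary and let $w$ be special. If $w\notin H_c$, apply~\eqref{eq:block} to the block of $w$ for $W_c$ and to $g(v)$. If $w$ is covered by the index of $v$, compute $a(v,w)$ from that index and the seed of $w$. Otherwise read the bit from the label of $v$.
\item[\textbf{(5)}] If both vertices are special, read the bit from the label of the tail of their oriented pair.
\end{itemize}
Whenever these steps do not apply, for instance to two special labels with the same number, the decoder outputs $0$. The resulting function is symmetric, and it is correct on the labels of every graph.

It remains to count the labels. For a class with $|H_c|=t/2$, the number of possible labels is
\[
2^{s+m}\cdot N'\cdot2^{(K-1)m/2}\cdot2^{t/2-(27+s+\kappa+m)}=\frac{N'\,2^{(n-m)/2}}{K+1},
\]
and for each of the $R$ other classes it is twice as large. There are $t2^L\le2^{(n-1)/2}/n$ special labels, and at most $2^{(n-1)/2}/n$ labels for compressible graphs. Therefore,
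\[
\frac{N}{2^{(n-1)/2}}\le\frac{K+R}{K+1}\cdot\frac{N'}{2^{(m-1)/2}}+\frac2n .
\]
Since $R/K=O(q^{-1/5})=O(n^{-1/50})$, and $N'>2^{(m-1)/2}$ by~\eqref{eq:count}, Lemma~\ref{lem:reduce} follows.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $n_0=n$, and let $n_{i+1}$ be the value of $m$ that corresponds to $n_i$. Stop at the first $d$ with $n_d\le\frac12\log\log n$, and write $k=n_d$. Then $k=\Omega((\log\log n)^{1/10})$, so all the $n_i$ are large when $n$ is.

By Theorem~\ref{thm:exist}, whose proof does not use this section, $f(k)\le2^{k/2+1}$. There are at most $2^{4\cdot2^k}\le2^{4\sqrt{\log n}}$ graphs on any given number of vertices up to this bound. Testing one of them for universality, or finding an embedding in it, takes $2^{O(k^2)}$ time. Hence the encoder and the decoder can both find the lexicographically first host with $f(k)$ vertices, and use it, in $\poly(n)$ time.

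Starting from this host, apply Lemma~\ref{lem:reduce} $d$ times. Since $n_i\ge2n_{i+1}$ and $n_{d-1}>\frac12\log\log n$, we obtain
\[
\frac{N}{2^{(n-1)/2}}\le\Bigl(1+O\Bigl(\frac{\log^2k}{k}\Bigr)\Bigr)\prod_{i=0}^{d-1}\bigl(1+O(n_i^{-1/50})\bigr)=1+O\bigl((\log\log n)^{-1/50}\bigr).
\]
The encoder is called at most $n/n_i$ times at level $i$, the decoder is called at most once per level, and $d\le\log n$. Thus both run in $\poly(n)$ time. For large $n$ we have $N\le2^{n/2}$, so $\lceil n/2\rceil$ bits suffice. By~\eqref{eq:count}, fewer bits do not.
\end{proof}

\section{Computing the indices in polynomial time}\label{sec:index}
This section proves Lemma~\ref{lem:index}. We choose the anchors first, then the polynomial $p_0$, and finally the polynomials $p_1,\ldots,p_m$.

The type is not masked, so the type anchors must split the vertices evenly by themselves. We find them by a standard quasi-randomness argument (cf.~\cite{CGW}).

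\begin{lemma}\label{lem:uniform}
In $\poly(n)$ time one can find a list $A^\tau$ of $64$ distinct vertices such that every vector in $\{0,1\}^{64}$ equals $a(v,A^\tau)$ for $n/2^{64}+O(n/\sqrt q)$ vertices $v$.
\end{lemma}
\begin{proof}
The Gram matrix of the vectors $r_u$, $u\notin B$, has diagonal entries at most $n$, and its other entries are at most $n/q$ in absolute value. Its largest eigenvalue is therefore at most $n+n^2/q\le2n^2/q$.

Suppose that $j<64$ anchors have been chosen. They partition $V$ into $2^j$ sets $S$, according to the adjacencies to these anchors. Writing $\mathbf 1_S$ for the indicator vector of $S$, we have
\[
\sum_{u\notin B}\sum_S\langle r_u,\mathbf 1_S\rangle^2\le\frac{2n^2}{q}\sum_S|S|=\frac{2n^3}{q}.
\]
At least $n/2$ vertices outside $B$ have not been chosen, so one of them satisfies $\sum_S\langle r_u,\mathbf 1_S\rangle^2\le4n^2/q$. Take it as the next anchor. It splits every $S$ into two parts whose sizes are within $n/\sqrt q+1$ of $|S|/2$. The lemma follows after $64$ steps.
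\end{proof}

Next, choose $A^z_0$ and then $A^z_1$ by Lemma~\ref{lem:names}, each time letting $P$ be the set of vertices that are not yet anchors. Choose the lists $A^y_\sigma$ and $A^g_\sigma$ arbitrarily from the remaining vertices. Call a vertex a \emph{candidate} if it is neither an anchor nor in $B$. Candidates of the same type have distinct names. Only $O(q^2\log n)$ vertices are not candidates, so by Lemma~\ref{lem:uniform} every type has $n/2^{27}+O(n/\sqrt q)$ candidates.

\begin{lemma}\label{lem:cells}
In $\poly(n)$ time one can find $p_0$ such that every cell contains at least $m'$ candidates.
\end{lemma}
\begin{proof}
Let $p_0$ be a uniformly random polynomial of degree less than $40$. Since the names are distinct, the buckets of the candidates of a given type are uniform and $40$-wise independent. Let $X$ be the number of candidates in a given cell. As $2^\kappa=\Theta(n/q)$, we have $\mathbb EX=\mu+O(\sqrt q)$.

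Write $X-\mathbb EX$ as a sum of centered indicators and expand its $40$-th power. A term in which some indicator appears exactly once has mean zero. Every other term involves at most $20$ distinct indicators, and its mean is at most the product of their probabilities in absolute value. Hence $\mathbb E(X-\mathbb EX)^{40}=O(q^{20})$, and by Markov's inequality
\[
\Pr\bigl[|X-\mathbb EX|>q^{3/4}\bigr]=O(q^{-10})=O(1/n).
\]
There are $O(n/q)$ cells. Thus, for some $p_0$, every cell has at least $\mu-q^{3/4}-O(\sqrt q)\ge m'$ candidates. We find such a polynomial by trying all $2^{40s}=\poly(n)$ possibilities.
\end{proof}

The remaining polynomials have too many coefficients for an exhaustive search. We fix their bits one at a time, guided by a sum of prefix counts. This is the tree walk of~\cite{SRB}, with Hamming balls replaced by affine subspaces, and it can also be viewed as the method of conditional expectations. For sets $E_1,\ldots,E_k\subseteq\F_2^D$ and a binary string $x$ of length at most $D$, let
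\[
\nu(x)=\sum_{i=1}^k\bigl|\{e\in E_i: x\text{ is a prefix of }e\}\bigr| .
\]

\begin{algorithm}[h]
\caption{Finding a vector outside $E_1\cup\cdots\cup E_k$}\label{alg:walk}
\begin{algorithmic}[1]
\State $x\gets$ the empty string
\For{$\ell=1,\ldots,D$}
\If{$\nu(x0)<2^{D-\ell}$}
\State $x\gets x0$
\Else
\State $x\gets x1$
\EndIf
\EndFor
\State \textbf{return} $x$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:walk}
Let $E_1,\ldots,E_k$ be affine subspaces of $\F_2^D$, given by linear equations, with $\sum_i|E_i|<2^D$. Then Algorithm~\ref{alg:walk} returns a vector outside all of them in $\poly(k,D)$ time.
\end{lemma}
\begin{proof}
Each summand of $\nu(x)$ is the number of solutions of a linear system, and is computed by Gaussian elimination. The inequality $\nu(x)<2^{D-|x|}$ holds for the empty string. Since $\nu(x)=\nu(x0)+\nu(x1)$, every iteration preserves it. At the end $\nu(x)<1$, so $x$ lies in no $E_i$.
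\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:index}]
Choose the anchors and $p_0$ as above, and fix a set $T_c$ of $m'$ candidates in each cell $c$. Consider the $m'\times m$ matrix whose rows are the headers of the vertices in $T_c$. By~\eqref{eq:index}, its $j$-th column is an affine function of the $D=m's$ bits that describe $p_j$. This function is onto $\F_2^{m'}$, because the names in $T_c$ are distinct and a polynomial of degree less than $m'$ can take any values at $m'$ points.

We choose $p_1,\ldots,p_m$ in order, keeping the columns linearly independent in every cell. At step $j$, let $E_c$ be the set of choices of $p_j$ for which the $j$-th column of cell $c$ lies in the span of the previous columns. It is an affine subspace with
\[
|E_c|=2^{D}\cdot2^{j-1-m'}\le2^D/(2n).
\]
There are fewer than $n$ cells, so Lemma~\ref{lem:walk} provides a choice of $p_j$ outside every $E_c$. After $m$ steps, each matrix has rank $m$. Let $W_c$ consist of $m$ vertices of $T_c$ whose rows are linearly independent.
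\end{proof}

\section{Robust indexing for random hosts}\label{sec:random}
We now prove Theorem~\ref{thm:exist}. The outline is that of Alon~\cite{Alon}: a random host takes care of the graphs with few symmetries, by Talagrand's inequality, and a small separate host takes care of the rest. The improvement comes from drawing the line between the two families at $2$-generic graphs, whose symmetries are controlled by their indices.

A \emph{partial isomorphism} of $G$ of size $r$ is a bijection $\pi:D\to D'$ between two $r$-subsets of $V$ such that $a(\pi(u),\pi(v))=a(u,v)$ for all $u,v\in D$. Let $P_r$ be the number of these maps. Clearly $P_r\le n^{2r}$.

\begin{lemma}\label{lem:partial}
There is a constant $C_0$ such that, if $G$ is $2$-generic and $r\ge n-8\log n$, then $P_r\le2^{C_0\log^2n}$.
\end{lemma}
\begin{proof}
There are at most $n^{2(n-r)}$ choices of $D$ and $D'$. Fix them, and let $A\subseteq D$ be given by Lemma~\ref{lem:names} with $P=D$. We claim that $\pi$ is determined by its restriction to $D_1=A\cup(B\cap D)$. Indeed, let $x\in D'\setminus\pi(D_1)$. Its preimage $v$ lies outside $B$ and satisfies $a(v,A)=a(x,\pi(A))$, and at most one vertex has these properties. Hence $P_r\le n^{2(n-r)+s+|B|}$, and the exponent is $O(\log n)$.
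\end{proof}

We use Talagrand's inequality in the following form.

\begin{lemma}[{\cite[Theorem 7.7.1]{AlonSpencer}}]\label{lem:tal}
Let $Z$ be a function of independent random variables that changes by at most $1$ when one variable is changed. Suppose that for every $b$, whenever $Z\ge b$, there are at most $\phi(b)$ variables whose values force $Z\ge b$. Then, for all $b$ and all $\xi\ge0$,
\[
\Pr\bigl[Z\le b-\xi\sqrt{\phi(b)}\bigr]\cdot\Pr[Z\ge b]\le e^{-\xi^2/4}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $\theta=(2C_0+2)\log^2n/n$ and $N=\lceil2^{(n-1)/2+\theta}\rceil$. Let $U$ be a uniformly random graph on $N$ vertices, and fix a $2$-generic graph $G$. An \emph{embedding} is an injective map from $V$ to the vertices of $U$ that preserves adjacency and non-adjacency. The expected number of embeddings is
\[
M=N(N-1)\cdots(N-n+1)\,2^{-\binom n2}\ge\tfrac12N^n2^{-\binom n2}.
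\]
Let $\Delta$ be the expected number of ordered pairs $(\psi,\psi')$ of embeddings, possibly equal, whose images share at least two vertices. If the images share $r$ vertices, then $\psi'^{-1}\circ\psi$ is a partial isomorphism of size $r$. Each partial isomorphism arises from at most $N^{2n-r}$ pairs of injective maps, and both maps in such a pair are embeddings with probability $2^{\binom r2-2\binom n2}$. Therefore,
\begin{equation}\label{eq:delta}
\Delta\le4M^2\sum_{r=2}^nP_rN^{-r}2^{\binom r2}\le4M^2\sum_{r=2}^nP_r\,2^{-r(n-r)/2-\theta r}.
\end{equation}
If $n-r>8\log n$, then $P_r\le n^{2r}\le2^{r(n-r)/4}$, and the $r$-th term of the last sum is at most $2^{-r(n-r)/4}\le2^{-n/4}$. Otherwise $r\ge n/2$, and by Lemma~\ref{lem:partial} the term is at most $2^{C_0\log^2n-\theta n/2}=2^{-\log^2n}$. Thus~\eqref{eq:delta} gives $\Delta\le M^2/n^6$. Since $\Delta\ge M$, it also gives $M\ge n^6$.

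As in Bollob\'as's argument for cliques~\cite{Bollobas}, let $Z$ be the largest size of a family of embeddings whose images pairwise share at most one vertex. Keep each embedding independently with probability $p=n^6/M\le1$, and then delete one member of every kept pair that shares two or more vertices. This shows that
\[
\mathbb EZ\ge pM-p^2\Delta/2\ge n^6/2 .
\]
As $Z\le N^2$, it follows that $\Pr[Z\ge n^5]\ge N^{-2}\ge2^{-2n}$.

A pair of vertices of $U$ lies in at most one image of such a family. Hence changing the status of one pair changes $Z$ by at most $1$, and the event $Z\ge b$ is certified by at most $n^2b$ pairs. Lemma~\ref{lem:tal}, with $\phi(b)=n^2b$, $b=n^5$ and $\xi=n^{3/2}$, yields
\[
\Pr[Z=0]\le2^{2n}e^{-n^3/4}.
\]
There are at most $2^{n^2}$ choices of $G$, so some $U$ contains every $2$-generic graph as an induced subgraph. Every other graph is $2$-compressible. The disjoint union of $U$ and the host of Lemma~\ref{lem:compress} is therefore induced-universal, and it has at most $N+2^{(n-1)/2}/n=(1+O(\log^2n/n))2^{(n-1)/2}$ vertices.
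\end{proof}

\section{Conclusions and Future Work}
By indexing vertices with their own adjacency data, we obtained an explicit induced-universal graph with $(1+o(1))2^{(n-1)/2}$ vertices, and an efficient labeling scheme whose label length is exactly optimal for large $n$. The same indices gave a sharper upper bound on $f(n)$. We do not know the true order of the relative error in $f(n)$, or whether an explicit scheme can match the error term of Theorem~\ref{thm:exist}. It would also be of interest to achieve constant decoding time, and to extend the construction to hypergraphs.

\begin{thebibliography}{99}
\bibitem{Alon} N. Alon, ``Asymptotically optimal induced universal graphs,'' \emph{Geom. Funct. Anal.}, vol. 27, no. 1, pp. 1--32, 2017.
\bibitem{AN} N. Alon and R. Nenadov, ``Optimal induced universal graphs for bounded-degree graphs,'' arXiv:1607.03234, 2016.
\bibitem{AS} N. Alon and N. Sherman, ``Induced universal hypergraphs,'' \emph{SIAM J. Discrete Math.}, 2019.
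\bibitem{AlonSpencer} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed. Wiley, 2016.
\bibitem{ADK} S. Alstrup, S. Dahlgaard, and M. B. T. Knudsen, ``Optimal induced universal graphs and adjacency labeling for trees,'' \emph{J. ACM}, vol. 64, 2017.
\bibitem{AKTZ} S. Alstrup, H. Kaplan, M. Thorup, and U. Zwick, ``Adjacency labeling schemes and induced-universal graphs,'' in \emph{Proc. STOC}, 2015. arXiv:1404.3391.
\bibitem{BES} L. Babai, P. Erd\H{o}s, and S. M. Selkow, ``Random graph isomorphism,'' \emph{SIAM J. Comput.}, vol. 9, 1980.
\bibitem{Bollobas} B. Bollob\'as, ``The chromatic number of random graphs,'' \emph{Combinatorica}, vol. 8, 1988.
\bibitem{BT} B. Bollob\'as and A. Thomason, ``Graphs which contain all small graphs,'' \emph{European J. Combin.}, vol. 2, 1981.
\bibitem{BEGS} M. Bonamy, L. Esperet, C. Groenland, and A. Scott, ``Optimal labelling schemes for adjacency, comparability, and reachability,'' arXiv:2012.01764, 2020.
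\bibitem{CGW} F. R. K. Chung, R. L. Graham, and R. M. Wilson, ``Quasi-random graphs,'' \emph{Combinatorica}, vol. 9, 1989.
\bibitem{DP} M. Dietzfelbinger and R. Pagh, ``Succinct data structures for retrieval and approximate membership,'' in \emph{Proc. ICALP}, 2008.
\bibitem{Minor} V. Dujmovi\'c, C. Gavoille, G. Joret, P. Micek, P. Morin, and D. R. Wood, ``Adjacency labelling for proper minor-closed graph classes,'' arXiv:2605.06616, 2026.
\bibitem{Forney} G. D. Forney, \emph{Concatenated Codes}. MIT Press, 1966.
\bibitem{Hakimi} S. L. Hakimi, ``On the degrees of the vertices of a directed graph,'' \emph{J. Franklin Inst.}, vol. 279, 1965.
\bibitem{KNR} S. Kannan, M. Naor, and S. Rudich, ``Implicit representation of graphs,'' \emph{SIAM J. Discrete Math.}, vol. 5, 1992.
\bibitem{KRS} R. Kothari, D. Racicot-Desloges, and M. Santha, ``Separating decision tree complexity from subcube partition complexity,'' arXiv:1504.01339, 2015.
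\bibitem{Moon} J. W. Moon, ``On minimal $n$-universal graphs,'' \emph{Proc. Glasgow Math. Assoc.}, vol. 7, 1965.
\bibitem{Sav} P. Savick\'y, ``On determinism versus unambiguous nondeterminism for decision trees,'' ECCC report, 2002.
\bibitem{SRB} J. Sima, N. Raviv, and J. Bruck, ``Robust indexing for the sliced channel: Almost optimal codes for substitutions and deletions,'' \emph{IEEE Trans. Inf. Theory}, 2024.
\bibitem{Vizing} V. G. Vizing, ``Some unsolved problems in graph theory,'' \emph{Russian Math. Surveys}, vol. 23, 1968.
\end{thebibliography}

\appendices
\section{Proof of Lemma~\ref{lem:compress}}\label{app:compress}
Let $x=\lfloor(n-16h)/8\rfloor$, and choose disjoint sets $X_1,\ldots,X_8$ of $x$ vertices each that avoid the $8h$ given pairs. At most $16h+7\le n/(2q)$ vertices lie outside these sets. Hence, for each given pair $u,v$ there is an $i$ with
\[
\Bigl|\sum_{w\in X_i}r_u(w)r_v(w)\Bigr|\ge\frac{n}{16q}\ge\frac{x}{2q}.
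\]
Some set $X=X_i$ serves $h$ of the pairs. Renumber the vertices so that these pairs are $\{2j-1,2j\}$, $j\in[h]$, and $X$ consists of the last $x$ vertices.

The Hamming weight of $d_j=a(2j-1,X)\oplus a(2j,X)$ differs from $x/2$ by at least $x/(4q)$. By Hoeffding's inequality, the number of strings with this property is at most
\[
2^{x+1}e^{-x/(8q^2)}\le2^{x-\gamma},\qquad\text{where }\gamma=\Bigl\lfloor\frac{x}{8q^2}\Bigr\rfloor\ge\frac{n}{70q^2}.
\]
Order these strings by weight and then lexicographically. Ranks in this order are computed and inverted in polynomial time using binomial coefficients.

The label of a vertex consists of its new number and $L$ bits. Vertex $2j$ stores the rank of $d_j$ in $x-\gamma$ bits, and every $w\in X$ stores the $h$ bits $a(2j-1,w)$, $j\in[h]$. Then the adjacency of any vertex of $[2h]$ to any vertex of $X$ is determined by their two labels.

Let $\Gamma$ be the graph of all other pairs. It has $\binom n2-2hx$ edges and minimum degree at least $n-1-x\ge5n/6$. Let $b_v$ be the number of bits that $v$ has not yet used. Then $n/4\le b_v\le n/2$, and since $h\gamma\ge3n\log n$,
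\[
\sum_vb_v=nL-2hx+h\gamma\ge\binom n2-2hx .
\]
Lemma~\ref{lem:orient} gives an orientation of $\Gamma$, which depends only on $n$ and $q$. Each vertex stores its adjacencies to its out-neighbors in its remaining bits. The labels are distinct, and there are $n2^L\le2^{(n-1)/2}/n$ possible labels.

\section{Proof of Lemma~\ref{lem:cube}}\label{app:cube}
The following eight patterns, in which $*$ marks a free coordinate, partition $\{0,1\}^4$:
\[
\text{color }0:\ \ 001{*},\ \ 0{*}01,\ \ 01{*}0,\ \ {*}000;\qquad\quad
\text{color }1:\ \ 110{*},\ \ 1{*}10,\ \ 10{*}1,\ \ {*}111 .
\]
Each coordinate is free in exactly two of them.

We construct by induction a partition $\mathcal P_j$ of $\{0,1\}^{4^j}$ into colored subcubes, each fixing $3^j$ coordinates. It will have two properties: the part that contains a uniformly random point has a uniformly random color, and it fixes any given coordinate with probability $(3/4)^j$. Let $\mathcal P_0$ consist of the points $0$ and $1$, each colored by itself.

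Write a point of $\{0,1\}^{4^{j+1}}$ as $(x^1,x^2,x^3,x^4)$, and let $c_i$ be the color of the part of $\mathcal P_j$ that contains $x^i$. Take the pattern that contains $(c_1,c_2,c_3,c_4)$. The new part leaves $x^i$ unrestricted for the free coordinate $i$ of the pattern, and restricts each of the other three to its part in $\mathcal P_j$. It receives the color of the pattern. All points of this subcube lead to the same pattern and the same three parts, so these subcubes form a partition $\mathcal P_{j+1}$. Each of them fixes $3^{j+1}$ coordinates.

For a uniformly random point, the colors $c_i$ are independent and uniform, so the new color is uniform. The event that $i$ is not free in the pattern has probability $3/4$. It is unchanged when $c_i$ is flipped, and is therefore independent of $x^i$. Hence any given coordinate is fixed with probability $(3/4)^{j+1}$.

All parts of $\mathcal P_3$ have the same size. There are therefore $2^{27}$ of them, and every coordinate is fixed in a $27/64$ fraction of them.

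\end{document}
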